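\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Online Deadline Scheduling on Parallel Processors\\ without Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider jobs with hard deadlines that arrive online and must be executed on $m$ identical processors.
A job may be preempted, but it must stay on the processor where it was started.
The question is how fast the processors have to be in order to complete every instance that is feasible offline, with migration, at unit speed.
Chan, Lam and To \cite{CLT05} proved that speed $3+2\sqrt2\approx5.828$ is sufficient and that speed $2m/(m+1)$ is necessary.
We give a deterministic algorithm for which speed $3.443$ is sufficient, for every $m$.
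To our knowledge, this is the first improvement of their upper bound.
The algorithm uses only the relative order of the deadlines and performs $O(n^2)$ arithmetic operations on $n$ jobs.
With $5m$ processors, it needs speed less than $2$.
We extend it to overloaded systems, where speed $5.69+2.23/m$ is enough to complete as much work as the best migratory offline schedule.
\end{abstract}

\section{Introduction}

A real-time system has to finish its jobs by their deadlines without knowing which jobs will arrive next. On a multiprocessor this is easier if an interrupted job may resume on another processor. Such a \emph{migration} requires moving the state of the job, however, and many systems avoid it. A standard way to measure the cost of these restrictions is \emph{speed augmentation}, which Phillips et al. \cite{PSTW02} applied to deadline scheduling. One assumes that the instance can be completed on $m$ unit-speed processors by an offline schedule with migration, and one asks for the smallest speed at which a restricted algorithm is sure to complete it too.

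\medskip
\noindent
{\bf Single processor case.}
On one processor no additional speed is needed, because Earliest Deadline First (EDF) completes every feasible instance \cite{D74}.

\medskip
\noindent
{\bf Multiprocessor case with migration.}
Horn \cite{H74} showed that offline feasibility can be decided by a maximum flow computation. For $m\ge2$, no online algorithm completes all feasible instances at unit speed \cite{DM89}. Phillips et al. \cite{PSTW02} proved that EDF does so at speed $2-1/m$. Lam and To \cite{LT99} lowered the speed to $2-2/(m+1)$, and Anand et al. \cite{AGM11} proposed an algorithm for speed $e/(e-1)$. These algorithms all rely on migration.

\medskip
\noindent
{\bf Multiprocessor case without migration.}
For the offline problem, Kalyanasundaram and Pruhs \cite{KP01} showed that $6m-5$ unit-speed processors are enough to eliminate migration. Megow and Zondervan \cite{MZ26} recently obtained the optimal number $2m-1$, and deduced that $m$ processors of speed $2$ are enough offline. They also observe that a condition of Baruah and Fisher \cite{BF08} gives the earlier offline bound of $4-1/m$ on the speed.

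The online problem behaves differently. Chen et al. \cite{CMS16} proved that, at unit speed, the number of processors needed by a deterministic non-migratory online algorithm cannot be bounded by any function of $m$. Chan, Lam and To \cite{CLT05} introduced the algorithm PARK, which meets all deadlines on $m$ processors of speed $3+2\sqrt2\approx5.828$. With more processors its speed can be reduced, for example to $1.8$ on $16m$ processors. They also showed that speed $2m/(m+1)$ is necessary on $m$ processors. We know of no later improvement of the bound $3+2\sqrt2$, which is the online bound quoted in \cite{MZ26}.

\medskip
\noindent
{\bf Overloaded systems.}
When not all jobs can be completed, a natural objective is the total work of the jobs that meet their deadlines. Lam and To \cite{LT01} showed that EDF with an admission test matches the offline optimum at constant speed, using migration. Chan et al. \cite{CLT05} used PARK to obtain the first guarantee of this kind without migration.

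\medskip
\noindent
{\bf Our contribution and organization of the paper.}
We propose a non-migratory online algorithm, called PREPAY, that completes every feasible instance on $m$ processors of speed $3.443$. Every started job earns a budget in proportion to the number of processors that run work at least as urgent as itself. A new job may preempt it only if this budget already covers the whole running time of the new job. The difficulty is to show that urgent jobs are not kept waiting for too long by this rule. Our bound does not match the lower bound $2m/(m+1)$, so the optimal speed remains undetermined.

Section 2 fixes the notation. In Section 3 we define a class of schedules by three simple properties, and in Section 4 we prove that every schedule of this class meets all deadlines. In Section 5 we show that PREPAY constructs such a schedule online, we derive a trade-off between speed and number of processors, and we compare PREPAY with PARK. Section 6 deals with overloaded systems.

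\section{Preliminaries}

An instance is a set $\mathcal J$ of $n$ jobs. Job $j$ has a release date $r_j$, a deadline $d_j$ and a work $w_j>0$, which become known at time $r_j$. Its \emph{window} is $I_j=[r_j,d_j)$. We assume throughout that
\begin{equation}\label{eq:density}
w_j\le d_j-r_j ,
\end{equation}
since otherwise no unit-speed schedule can complete $j$. A processor of speed $s$ executes $s$ units of work per unit of time. Preemption is allowed, and a job never runs on two processors at the same time. A schedule is \emph{non-migratory} if each job uses only one processor.

We call a set of jobs \emph{$(m,v)$-feasible} if some schedule with migration completes every job within its window on $m$ processors of speed $v$. Our algorithm has $M$ processors of speed $s$. The main case is $M=m$ and $v=1$. The other values are needed for the extensions, and they do not complicate the proofs.

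The \emph{running time} of job $j$ is $p_j=w_j/s$. In Sections 3 to 5 we measure all amounts of processing in units of running time. Thus a schedule on $m$ processors of speed $v$ processes each job at rate at most $v/s$, and all jobs together at rate at most $vm/s$.

We number the jobs in order of arrival. We write $j\prec k$, and say that $j$ is \emph{more urgent} than $k$, if $d_j<d_k$, or if $d_j=d_k$ and $j$ has the smaller number. We write $j\preceq k$ if $j\prec k$ or $j=k$.

Finally, we fix a real parameter $q$ with $0<q\le M$, we put $\theta=s-v-vm/q$, and we assume that
\begin{equation}\label{eq:speed}
\theta\ \ge\ e^{q/M}-1 .
\end{equation}

\section{Prepaid Schedules}

We organize the jobs in a common pool and one stack per processor, as Awerbuch et al. \cite{AALR02} did for minimizing flow time without migration. Job $j$ enters the pool at time $r_j$. At its \emph{start time} $\sigma_j\ge r_j$, it is pushed on the stack of some processor, and it remains there until it is completed. We set $\sigma_j=\infty$ if this never happens. A job may be pushed only if it is more urgent than every job in the stack. Each processor always runs the top job of its stack, and it is idle only if its stack is empty. Every schedule of this form is non-migratory.

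The state ``at time $t$'' is the state after all completions, releases and starts that take place at $t$. Job $j$ is \emph{waiting} at time $t$ if $r_j\le t<\sigma_j$. The most urgent waiting job is called the \emph{head}.

Let $N_k(t)$ be the number of processors that run a job $j\preceq k$ at time $t$. For a job $k$ in a stack, let $Q_k(t)$ be the total running time of the jobs that have been pushed above $k$ up to and including time $t$, whether or not they have been completed. The \emph{budget} of $k$ is
\[
b_k(t)=\frac1q\int_{\sigma_k}^{t}N_k(\tau)\,d\tau\;-\;Q_k(t).
\]
A processor is \emph{open} for a waiting job $h$ at time $t$ if every job $k$ in its stack satisfies $h\prec k$ and $b_k(t)\ge p_h$. In particular, an idle processor is open.

A schedule of the above form is \emph{prepaid} if it has the following properties at every time $t$.
\begin{enumerate}
\item Every job started at time $t$ is more urgent than every job waiting at time $t$.
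\item Every job in a stack has a non-negative budget.
\item If some job is waiting, then no processor is open for the head.
\end{enumerate}

Each of the three terms of the speed $s=v+vm/q+\theta$ has its own role. The first pays for the execution of a job itself. The second pays for the delay that can be charged to the execution of more urgent jobs. The third pays for the remaining delay, during which the job waits for budgets to accumulate.

\section{Prepaid Schedules Meet All Deadlines}

In this section we consider an $(m,v)$-feasible instance, a schedule $\mathcal O$ that witnesses its feasibility, and a prepaid schedule $\mathcal S$. We fix a job $\ell$ and put $D=d_\ell$. A job $j$ is \emph{high} if $j\preceq\ell$, and \emph{low} otherwise. We use the following notation.
\begin{itemize}
\item $N(t)=N_\ell(t)$ is the number of processors that run high jobs in $\mathcal S$.
\item $H(t)=(D-t)/s$. By \eqref{eq:density}, a high job released at time $t$ or later has running time at most $H(t)$.
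\item $E(t)$ is the amount of processing that $\mathcal O$ has given to high jobs before $t$, minus the amount that $\mathcal S$ has given to them. It may be negative.
\item For a processor $i$, consider the high jobs that $\mathcal S$ started on $i$ strictly before $t$. Their total remaining running time at $t$ is $L_i(t)$ in $\mathcal S$ and $X_i(t)$ in $\mathcal O$. We put $E_i(t)=L_i(t)-X_i(t)$.
\end{itemize}
So $E$ measures how far $\mathcal S$ lags behind $\mathcal O$ in total, and $E_i$ measures the lag on processor $i$. Since $\mathcal O$ works at total rate at most $vm/s$, for all $a\le t$ we have
\begin{equation}\label{eq:volume}
\int_a^tN(\tau)\,d\tau-E(a)\ \le\ \frac{vm}{s}(t-a)-E(t).
\end{equation}

A time $a$ is \emph{quiet} if every high job released strictly before $a$ is also started strictly before $a$. In that case, neither schedule has processed any of the other high jobs before $a$, and therefore
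\begin{equation}\label{eq:quiet}
E(a)=\sum_{i=1}^ME_i(a).
\end{equation}
For $a\le\sigma\le D$, we call $[a,\sigma)$ a \emph{waiting period} if $a$ is quiet and at every time in $[a,\sigma)$ some high job is waiting. We allow $a=\sigma$.

Every $\sigma\le D$ is the end of a waiting period. Indeed, let $a(\sigma)$ be the smallest $a\le\sigma$ such that at every time in $[a,\sigma)$ some high job is waiting. It exists because there are finitely many intervals $[r_j,\sigma_j)$. It is quiet, because a high job with $r_j<a(\sigma)\le\sigma_j$ would be waiting throughout $[r_j,a(\sigma))$, which contradicts minimality.

Our first lemma is the central one. With all $g_i=0$, it says that a waiting period keeps $q$ processors busy with high jobs on average, up to a delay of $\theta H(a)$. The numbers $g_i$ express that a limited amount of older work is executed in addition to this.

\begin{lemma}\label{lem:busy}
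Let $[a,\sigma)$ be a waiting period of length $\Delta=\sigma-a$. Let $g_1,\dots,g_M$ satisfy $0\le g_i\le\min\{L_i(a),\,\Delta,\,\theta H(a)\}$. Then
\[
\int_a^\sigma N(t)\,dt\ \ge\ \sum_{i=1}^Mg_i+q\bigl(\Delta-\theta H(a)\bigr).
\]
\end{lemma}

\begin{proof}
Write $P=H(a)$. At any time in $[a,\sigma)$ the head $h$ is high. It has not been started before the quiet time $a$, so $r_h\ge a$ and $p_h\le P$. By Property 1, only high jobs are started during $[a,\sigma)$. By Property 3, no processor is idle during $[a,\sigma)$.

Let $y_i$ be the time that processor $i$ spends on low jobs during $[a,\sigma)$, and put $z_i=g_i+y_i$. If $y_i>0$, then processor $i$ finishes the high jobs that it started before $a$ and only then runs a low job, so $L_i(a)+y_i\le\Delta$. Hence $z_i\le\Delta$ for every $i$. Since $\int_a^\sigma N=M\Delta-\sum_iy_i$, it suffices to prove
\begin{equation}\label{eq:goal}
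\sum_{i=1}^Mz_i\ \le\ (M-q)\Delta+q\theta P .
\end{equation}

\medskip\noindent
\textbf{Step 1: ordering the processors.}
Let $f$ be the number of processors with $y_i=0$, and give them the numbers $1,\dots,f$. They satisfy $z_i=g_i\le\theta P$. For every other processor $i$, let $k_i$ be the last low job that it runs during $[a,\sigma)$. No low job is started in this period, so $k_i$ is the least urgent job that $i$ runs in it. Number these processors so that
\[
k_{f+1}\succ k_{f+2}\succ\dots\succ k_M .
\]
During $[a,\sigma)$, a job less urgent than $k_i$ can then run only on a processor $i'$ with $f<i'<i$, and such a job is low. Putting $Z_i=\sum_{f<i'<i}z_{i'}$, we obtain
\begin{equation}\label{eq:earn}
\int_a^\tau N_{k_i}(t)\,dt\ \ge\ M(\tau-a)-Z_i\qquad\text{for all }i>f\text{ and }\tau\in[a,\sigma).
\end{equation}

\medskip\noindent
\textbf{Step 2: a recurrence for the $z_i$.}
Fix $i>f$ and a time $\tau\in[a,\sigma)$ at which processor $i$ runs $k_i$. All jobs in its stack are low, so they are less urgent than the head $h$. By Property 3, one of them, say $k$, has $b_k(\tau)<p_h\le P$. Job $k$ was started before $a$, and its budget just before $a$ was non-negative. Moreover $k_i\preceq k$, so $N_k\ge N_{k_i}$ at all times.

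Let $y_i(\tau)$ be the time that $i$ spends on low jobs during $[a,\tau)$. At time $\tau$, processor $i$ has completed all high jobs that were pushed on it. The jobs pushed on it during $[a,\tau]$ are high, so their total running time is exactly
\[
(\tau-a)-L_i(a)-y_i(\tau)\ \ge\ 0 .
\]
Using \eqref{eq:earn}, and then $M/q\ge1$, we get
\begin{align*}
P\ >\ b_k(\tau)\ &\ge\ \frac{M(\tau-a)-Z_i}{q}-\bigl((\tau-a)-L_i(a)-y_i(\tau)\bigr)\\
&=\ \Bigl(\frac Mq-1\Bigr)(\tau-a)+L_i(a)+y_i(\tau)-\frac{Z_i}{q}\\
&\ge\ \frac Mq\bigl(L_i(a)+y_i(\tau)\bigr)-\frac{Z_i}{q}.
\end{align*}
Let $\tau$ tend to the supremum of the times in $[a,\sigma)$ at which $i$ runs $k_i$. Then $y_i(\tau)$ tends to $y_i$. Since $g_i\le L_i(a)$, it follows that
\[
z_i\ \le\ \frac{qP+Z_i}{M}.
\]
We have $Z_{f+1}=0$ and $qP+Z_{i+1}\le(1+1/M)(qP+Z_i)$. Therefore
\begin{equation}\label{eq:geom}
z_i\ \le\ \frac{qP}{M}\Bigl(1+\frac1M\Bigr)^{i-1-f}\ \le\ \frac{qP}{M}\,e^{(i-1-f)/M}\qquad\text{for }i>f .
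\end{equation}

\medskip\noindent
\textbf{Step 3: summation.}
Define $\zeta(x)=z_{\lceil x\rceil}$ for $0<x\le M$. Since $\zeta\le\Delta$,
\[
\sum_{i=1}^Mz_i=\int_0^M\zeta(x)\,dx\ \le\ (M-q)\Delta+\int_0^q\zeta(x)\,dx .
\]
If $f\ge q$, the last integral is at most $q\theta P$. If $f<q$, then \eqref{eq:geom} gives
\[
\int_0^q\zeta(x)\,dx\ \le\ f\theta P+\int_f^q\frac{qP}{M}e^{(x-f)/M}dx\ =\ f\theta P+qP\bigl(e^{(q-f)/M}-1\bigr).
\]
By convexity and \eqref{eq:speed}, we have $e^{(q-f)/M}-1\le\frac{q-f}{q}\bigl(e^{q/M}-1\bigr)\le\frac{q-f}{q}\,\theta$. So the integral is again at most $q\theta P$, and \eqref{eq:goal} follows.
\end{proof}

The analysis of EDF in \cite{PSTW02} shows that the algorithm never lags behind the offline schedule. A prepaid schedule can lag, and this lag is carried into later waiting periods. The same difficulty is known as carry-in work in schedulability analysis (see \cite{B03}). We control it by an inequality that links the lag of one processor to the total lag. We call a time $t\le D$ \emph{good} if
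\begin{equation}\label{eq:good}
E_i(t)+\frac{E(t)}{q}\ \le\ \theta H(t)\qquad\text{for every processor $i$ with }L_i(t)>0 .
\end{equation}
The next lemma shows that a waiting period which begins at a good time absorbs the lag that it inherits.

\begin{lemma}\label{lem:wait}
If $[a,\sigma)$ is a waiting period and $a$ is good, then
\[
\sigma-a\ \le\ \theta H(a)+\frac1q\Bigl(\int_a^\sigma N(t)\,dt-E(a)\Bigr).
\]
\end{lemma}

\begin{proof}
With $\Delta=\sigma-a$, we have to show that
\begin{equation}\label{eq:wait}
\int_a^\sigma N(t)\,dt\ \ge\ E(a)+q\bigl(\Delta-\theta H(a)\bigr).
\end{equation}

\noindent
\textbf{Case 1:} $E(a)\le0$. Apply Lemma \ref{lem:busy} with all $g_i=0$.

\smallskip\noindent
\textbf{Case 2:} $\Delta\le\theta H(a)-E(a)/q$. The right-hand side of \eqref{eq:wait} is then at most $0$.

\smallskip\noindent
\textbf{Case 3:} $E(a)>0$ and $\Delta>\theta H(a)-E(a)/q$. Let $g_i=\max\{E_i(a),0\}$, so that $g_i\le L_i(a)$. If $g_i>0$, then $L_i(a)>0$, and since $a$ is good,
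\[
g_i\ \le\ \theta H(a)-\frac{E(a)}{q}\ \le\ \min\{\Delta,\,\theta H(a)\}.
\]
Thus Lemma \ref{lem:busy} applies to these numbers. By \eqref{eq:quiet} we have $\sum_ig_i\ge E(a)$, and \eqref{eq:wait} follows.
\end{proof}

\begin{lemma}\label{lem:good}
Every time $t\le D$ is good.
\end{lemma}

\begin{proof}
We use induction on the number of high jobs started strictly before $t$. If there are none, every $L_i(t)$ is zero and there is nothing to prove.

Let $i$ be a processor with $L_i(t)>0$. Among the high jobs that were started on $i$ before $t$ and are unfinished at $t$, let $k$ be the least urgent. The others lie above $k$ in the stack. Let $Q$ be the total running time of all jobs pushed above $k$ before $t$. These jobs are high, and throughout $[\sigma_k,t)$ processor $i$ runs either $k$ or one of them. By Property 2 and $N_k\le N$,
\begin{equation}\label{eq:load}
L_i(t)\ =\ p_k+Q-(t-\sigma_k)\ \le\ p_k+\frac1q\int_{\sigma_k}^tN(\tau)\,d\tau-(t-\sigma_k).
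\end{equation}

Let $a=a(\sigma_k)$. Job $k$ is waiting throughout $[r_k,\sigma_k)$, so $a\le r_k\le\sigma_k<t$. Fewer high jobs are started strictly before $a$ than strictly before $t$, so $a$ is good by induction. We write $t-\sigma_k=(t-a)-(\sigma_k-a)$ in \eqref{eq:load} and apply Lemma \ref{lem:wait} to $[a,\sigma_k)$. Then we use \eqref{eq:volume}, and finally $s=v+vm/q+\theta$:
\begin{align*}
L_i(t)\ &\le\ p_k-(t-a)+\theta H(a)+\frac1q\Bigl(\int_a^tN(\tau)\,d\tau-E(a)\Bigr)\\
&\le\ p_k-\Bigl(1-\frac{vm}{qs}\Bigr)(t-a)+\theta H(a)-\frac{E(t)}{q}\\
&=\ p_k-\frac vs(t-a)+\theta H(t)-\frac{E(t)}{q}.
\end{align*}
Schedule $\mathcal O$ processes $k$ at rate at most $v/s$, and not before time $a$. Hence $X_i(t)\ge p_k-\frac vs(t-a)$. Subtracting this from the last inequality gives \eqref{eq:good}.
\end{proof}

\begin{lemma}\label{lem:meets}
If the instance is $(m,v)$-feasible and \eqref{eq:speed} holds, then a prepaid schedule completes every job by its deadline.
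\end{lemma}

\begin{proof}
Suppose that job $\ell$ is unfinished at time $D=d_\ell$. Schedule $\mathcal O$ has completed all high jobs by then, so $E(D)>0$.

If $\ell$ was started before $D$, say on processor $i$, then $L_i(D)>0$ and $X_i(D)=0$. The left-hand side of \eqref{eq:good} is positive at $t=D$, while $H(D)=0$. This contradicts Lemma \ref{lem:good}.

Otherwise $\ell$ is waiting throughout $[r_\ell,D)$, so $a=a(D)$ satisfies $a\le r_\ell<D$. Time $a$ is good by Lemma \ref{lem:good}. Lemma \ref{lem:wait} and \eqref{eq:volume} give
\[
D-a\ \le\ \Bigl(\frac\theta s+\frac{vm}{qs}\Bigr)(D-a)-\frac{E(D)}{q}\ <\ \Bigl(1-\frac vs\Bigr)(D-a),
\]
which is again a contradiction.
\end{proof}

\section{An Online Algorithm}

\subsection{The PREPAY Algorithm}

Budgets depend only on the past, so a prepaid schedule can be built online: we start the head as soon as some processor is open for it. The algorithm acts only at \emph{events}. An event is the release of a job, the completion of a job, or a moment at which the growth of the budgets makes a processor open for the head.

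\begin{algorithm}[h!]
\caption{PREPAY with parameter $q$}
\begin{algorithmic}[1]
\FOR{each time $t$ at which an event occurs}
\STATE Add to the budget of every job in a stack what it has earned since the previous event.
\STATE Remove the completed jobs from the stacks.
\STATE Insert the jobs released at $t$ into the pool.
\WHILE{the pool is non-empty and some processor is open for its head $h$}
\STATE Choose any processor that is open for $h$.
\STATE Subtract $p_h$ from the budget of every job in its stack.
\STATE Move $h$ from the pool to the top of this stack, with budget $0$.
\ENDWHILE
\STATE Run the top job of every non-empty stack until the next event.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $0<q\le M$. On $M$ processors of speed
\[
s\ \ge\ v+\frac{vm}{q}+e^{q/M}-1,
\]
PREPAY completes all jobs of every $(m,v)$-feasible instance satisfying \eqref{eq:density} by their deadlines, without migration.
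\end{theorem}

\begin{proof}
Between two events, the head and all the numbers $N_k$ are constant, so every budget is a non-decreasing linear function of time. Hence the first moment at which a processor becomes open is well defined. An event that is neither a release nor a completion starts a job, so there are at most $3n$ events.

Jobs leave the pool in order of urgency, after the new releases have been inserted, and this gives Property 1. A budget is decreased by $p_h$ only when it is at least $p_h$, which gives Property 2. Property 3 holds when the while loop ends, and it remains true until the next event by the definition of events. So the schedule is prepaid. The assumption on $s$ is exactly \eqref{eq:speed}, and Lemma \ref{lem:meets} applies.
\end{proof}

Concerning the complexity, we keep the unfinished jobs sorted by urgency. One pass over this list computes all the numbers $N_k$. A second pass gives, for each non-empty stack, the time at which it would become open for the head. So each event and each start takes $O(n)$ arithmetic operations, and the total is $O(n^2)$.

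\subsection{Speed and Number of Processors}

\begin{corollary}\label{cor:main}
For every $m$, PREPAY with $q=0.7m$ completes every $(m,1)$-feasible instance on $m$ processors of speed $3.443$.
\end{corollary}

\begin{proof}
Take $M=m$ and $v=1$ in Theorem \ref{thm:main}, and note that $10/7+e^{0.7}<3.443$.
\end{proof}

More generally, let $v=1$, $M=\lambda m$ and $q=xM$ with $0<x\le1$. Theorem \ref{thm:main} shows that speed $e^x+1/(\lambda x)$ is sufficient. Some values are listed below.
\begin{center}
\begin{tabular}{l|cccc}
Number of processors & $m$ & $2m$ & $5m$ & $8m$\\ \hline
Choice of $x$ & $0.70$ & $0.54$ & $0.37$ & $0.30$\\
Sufficient speed & $3.443$ & $2.642$ & $1.989$ & $1.767$
\end{tabular}
\end{center}

PREPAY uses the deadlines only through the order $\prec$, so its schedule does not change if the same number is added to all of them. Take for this number the optimal maximum lateness of a migratory schedule on $m$ unit-speed processors. The shifted instance is $(m,1)$-feasible. Hence, on every instance, the maximum lateness of PREPAY on $m$ processors of speed $3.443$ is at most this optimum.

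\medskip
\noindent
{\bf Relation of PREPAY with the algorithm of Chan et al. \cite{CLT05}.}
Both algorithms keep new jobs in a pool, and both may leave an urgent job there while less urgent jobs are running. They differ in the test that a processor must pass. PARK gives a job to a processor only when that processor has no committed work due before the deadline of the job. This test concerns the processor alone. In PREPAY, the delay that a job accepts depends on what all the processors have done since it was started. When a job is waiting, all processors are busy, and the least urgent running job earns at rate $M/q\ge1$. As its processor and others switch to urgent work, the jobs on the remaining processors earn faster. This is the source of the recurrence in Lemma \ref{lem:busy} and of the term $e^{q/M}$.

\section{Work Maximization in Overloaded Systems}

We now drop the assumption that the instance is feasible, and keep only \eqref{eq:density}. For a set $S$ of jobs, let $w(S)=\sum_{j\in S}w_j$. The objective is to maximize $w(S)$, where $S$ is the set of jobs completed by their deadlines. As in \cite{LT01,CLT05}, we place an admission test in front of the scheduler. Theorem \ref{thm:main} only requires the admitted jobs to be feasible offline, so the test can be a maximum flow computation.

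\begin{algorithm}[h!]
\caption{APREPAY}
\begin{algorithmic}[1]
\STATE $A=\emptyset$
\FOR{each job $j$, at its release date}
\IF{$A\cup\{j\}$ is $(m+1,2)$-feasible}
\STATE Add $j$ to $A$ and give it to PREPAY, run with $M=m$ and $q=0.9m$.
\ELSE
\STATE Reject $j$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The release dates and deadlines of $\mathcal J$ cut the time horizon into elementary intervals. Let $\mathcal T$ be the family of all unions of these intervals, including the empty set, and let $|T|$ denote the length of $T$. For a set $S$ of jobs, consider the following network. The source has an arc of capacity $w_j$ to each job $j\in S$. Job $j$ has an arc of capacity $2|I|$ to each elementary interval $I\subseteq I_j$. Each elementary interval $I$ has an arc of capacity $2(m+1)|I|$ to the sink. By Horn's theorem \cite{H74}, $S$ is $(m+1,2)$-feasible if and only if this network has a flow of value $w(S)$.

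The cheapest cut that has exactly the intervals of $T$ on the source side has capacity $2(m+1)|T|+\sum_{j\in S}\min\{w_j,2|I_j\setminus T|\}$. Put
\[
c_j(T)=\max\{0,\ w_j-2|I_j\setminus T|\}.
\]
By the max-flow min-cut theorem, $S$ is $(m+1,2)$-feasible if and only if
\begin{equation}\label{eq:cut}
\sum_{j\in S}c_j(T)\ \le\ 2(m+1)|T|\qquad\text{for all }T\in\mathcal T .
\end{equation}
This form of the feasibility condition also appears in \cite{CMS18}.

\begin{lemma}\label{lem:admit}
Let $A$ be the final set of admitted jobs. Then $w(A)\ge w(O)$ for every $(m,1)$-feasible set $O\subseteq\mathcal J$.
\end{lemma}

\begin{proof}
Let $F(T)=\sum_{j\in A}c_j(T)$. Each $c_j(T)$ is a convex function of $|I_j\cap T|$, so $F$ is supermodular on $\mathcal T$. Since $A$ is $(m+1,2)$-feasible, $F(T)\le2(m+1)|T|$ for all $T$. Choose $T^*\in\mathcal T$ that maximizes $F(T)-2m|T|$. Comparison with the empty set gives
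\begin{equation}\label{eq:dense}
F(T^*)\ \ge\ 2m|T^*| .
\end{equation}

Consider a rejected job $j$. The set $A\cup\{j\}$ is not $(m+1,2)$-feasible, so by \eqref{eq:cut} some $T\in\mathcal T$ satisfies $F(T)+c_j(T)>2(m+1)|T|$. By the choice of $T^*$ and by supermodularity,
\begin{align*}
2m|T\setminus T^*|\ &\ge\ F(T\cup T^*)-F(T^*)\ \ge\ F(T)-F(T\cap T^*)\\
&>\ 2(m+1)|T\setminus T^*|-c_j(T).
\end{align*}
Thus $c_j(T)>2|T\setminus T^*|\ge0$, and so
\[
w_j\ >\ 2|I_j\setminus T|+2|T\setminus T^*|\ \ge\ 2|I_j\setminus T^*| .
\]

Now take a schedule that completes $O$ on $m$ unit-speed processors. Within $T^*$, it executes at least $\max\{0,w_j-|I_j\setminus T^*|\}$ units of work of each job $j\in O$. This amount is at least $w_j/2$ if $j$ was rejected, and it is at least $c_j(T^*)/2$ for every $j$. The total work executed within $T^*$ is at most $m|T^*|$. With \eqref{eq:dense} and $c_j(T^*)\le w_j$, we obtain
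\[
w(O\setminus A)+\sum_{j\in O\cap A}c_j(T^*)\ \le\ 2m|T^*|\ \le\ F(T^*)\ \le\ w(A\setminus O)+\sum_{j\in O\cap A}c_j(T^*).
\]
Hence $w(O\setminus A)\le w(A\setminus O)$, which proves the lemma.
\end{proof}

\begin{theorem}
On $m$ processors of speed $5.69+2.23/m$, APREPAY completes every admitted job by its deadline, without migration. The total work of these jobs is at least the total work of the jobs completed on time by any migratory schedule on $m$ unit-speed processors.
\end{theorem}

\begin{proof}
The admitted jobs satisfy \eqref{eq:density} and are $(m+1,2)$-feasible. By Theorem \ref{thm:main}, PREPAY completes them on $m$ processors if the speed is at least
\[
2+\frac{2(m+1)}{0.9\,m}+e^{0.9}-1,
\]
and this is less than $5.69+2.23/m$. The second statement is Lemma \ref{lem:admit}.
\end{proof}

In addition to the operations of PREPAY, the algorithm performs one maximum flow computation per job, in a network with $O(n)$ vertices built from the jobs released so far.

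\section{Conclusion}

We showed that an online algorithm without migration can meet all deadlines of a feasible instance on $m$ processors of speed $3.443$, where the previous bound was $5.828$. The same algorithm gives a trade-off between speed and number of processors and, after an admission test, matches the offline optimum in overloaded systems.

For large $m$, the optimal speed now lies between $2-o(1)$ and $3.443$. Since speed $2$ is enough offline \cite{MZ26}, the main remaining question is whether it is also enough online. Our analysis holds for every choice among the open processors, and our budgets count only work that has already been executed. A more careful choice of processor, or budgets that anticipate work already committed, may lead to a smaller speed.

\end{document}
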